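\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Multi-crossing Numbers of Torus Knots and Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $n$-crossing number of a link is the least number of crossings in a projection where exactly $n$ strands run straight through every crossing. For every even $n$, we prove that the $n$-crossing number of the $(p,q)$-torus knot or link is asymptotic to $pq/\lfloor n^2/3\rfloor$ as $p$ and $q$ go to infinity. In particular, the quadruple crossing number of a large torus knot is asymptotically one fifth of its crossing number. The lower bound comes from a discrete curve shortening process that removes the clasps from a diagram colored by a triangle group.
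\end{abstract}

\maketitle

\section{Introduction}

In \cite{Triple}, Adams introduced $n$-crossings, points of a projection through which $n$ strands pass straight. He showed that every link $K$ has a projection with only $n$-crossings, and defined $c_n(K)$ to be the least number needed. Thus $c_2(K)$ is the usual crossing number $c(K)$. In \cite{Quad}, he bounded $c_4(K)$ below using the span of the bracket polynomial, and so computed it for many alternating knots.

In this paper we consider the other classical family with known crossing number, the torus knots and links $T_{p,q}$. We always take $p\leq q$, so $c(T_{p,q})=q(p-1)$ by \cite{Mur}. Here the bracket polynomial bounds of \cite{Quad,Multi} and the arc index bound of \cite{Ito} are only linear in $p+q$. Jab{\l}onowski \cite{Jab} used the genus to show that $c_3(T_{p,q})=(p-1)(q-1)$ for torus knots, and Guha \cite{Guha} extended the genus bound to all odd $n$. Their method depends on an orientation that exists only when $n$ is odd. For even $n$ and large $p$, the best lower bound we know of is the obvious one, $c_n\geq c/\binom n2$. We find the true constant. Set $\gamma_n=\lfloor n^2/3\rfloor$.

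\begin{thm}\label{main}
Let $n$ be even. As $p\to\infty$, uniformly in $q\geq p$,
$$c_n(T_{p,q})=(1+o(1))\,\frac{pq}{\gamma_n}.$$
In particular, $c_4(T_{p,q})/c(T_{p,q})\to 1/5$.
\end{thm}

This should be compared with the links $T_{4,4k}$, for which the ratio is exactly $1/6$ \cite{Quad}. The reason for the $5$ is as follows. By Euler's formula, a quadruple crossing projection without monogons has at least as many bigons as crossings. If each bigon wastes one double crossing, only five of the six double crossings in a quadruple crossing are useful. But a bigon that is a clasp need not waste anything. Most of our work goes into showing that clasps, and local twisting in general, are of no help in drawing a large torus knot.

In Section 2, we construct the required projections. Nothing later depends on that section. In Section 3, we color diagrams by the group $\mathbb Z_p*\mathbb Z_q$ and define an invariant $H$ of colored diagrams, which is $\pm pq$ for $T_{p,q}$ and gives a lower bound on the number of crossings.

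In Section 4, we introduce an operation on colored diagrams that changes the link but preserves $H$. Away from a small fraction of the crossings, it creates no new crossings and destroys every alternating face. In Section 5, we iterate it to obtain the lower bound. That bound holds when $n$-crossings are replaced by arbitrary $n$-string tangles of bounded size. As a consequence, $c_4<c_5$ for all torus knots with $p$ large. Our $o(1)$ term decays very slowly, and we do not determine the constant for odd $n\geq5$.

Several ideas come from elsewhere. The Euler characteristic count is modeled on Melchior's inequality for line arrangements, and the construction on the B\"or\"oczky examples; see \cite{GT} for both. Lemma \ref{MW} is a form of the Milnor--Wood inequality \cite{Wood}, and $H$ is a longitude invariant of the kind studied by Eisermann \cite{Eis}. The operation in Section 4 was suggested by the curve shortening flow and by its discrete version among point obstacles, due to Avvakumov and Nivasch \cite{AN}.

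\section{Upper bound on even multi-crossing numbers}

We first rewrite the torus braid. For $1\leq m\leq s$, let
$$\rho_{m,s}=(\sigma_1\sigma_2\cdots\sigma_{s-1})(\sigma_{s-1}\cdots\sigma_{m+1}\sigma_m),$$
where the second factor is empty if $m=s$. In this positive braid, the first strand passes over all the others and returns under the last $s-m$.

\begin{lemma}\label{nested}
Let $p=m_1+\dots+m_d$ with all $m_i\geq1$, let $s_i=m_i+\dots+m_d$, and let $\rho_i$ be $\rho_{m_i,s_i}$ placed on the last $s_i$ of $p$ strands. Then $T_{p,q}$ is the closure of a braid $\rho_1^{j_1}\cdots\rho_d^{j_d}E$, where $E$ has at most $2dp$ crossings, $|j_i-qm_i/p|\leq 2$, and $0\leq j_i\leq m_i\lceil q/p\rceil$.
\end{lemma}

\begin{proof}
The torus braid is traced out by $p$ points in an annulus, with angles $2\pi k/p$ for $0\leq k<p$, as they rotate through $2\pi q/p$. Since the angles are distinct, we may vary the radii freely.

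List the orbits of $k\mapsto k+q$ on $\mathbb Z_p$ one after another, each in its natural order. Cut the list into consecutive blocks $I_1,\dots,I_d$ of sizes $m_1,\dots,m_d$. A block consists of complete orbits and at most two partial ones, so at most two elements of $I_i+q$ lie outside $I_i$. Put the points of $I_i$ on the $i$th of $d$ concentric circles, numbered from the outside in. The braid is now a rotation at constant radii, followed by radial motions of at most $2d$ points.

Cut the annulus along a ray just before angle $0$, and order the points first by circle and then by angle. Sliding points along their circles without crossing the ray gives the trivial braid. A point of the $i$th circle crossing the ray gives $\rho_i$, and different circles may be rotated one at a time. In a radial motion, the moving point passes each other point at most once, so these motions give $E$. Finally,
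$$j_i=\sum_{k\in I_i}\Big\lfloor\frac{k+q}{p}\Big\rfloor=\frac1p\Big(qm_i+\sum_{k\in I_i}k-\sum_{k\in I_i+q}k\Big),$$
with residues taken in $[0,p)$. This gives the bounds on $j_i$.
\end{proof}

\begin{thm}\label{upper}
For fixed even $n$, we have $c_n(T_{p,q})\leq pq/\gamma_n+O(q+p\log p)$.
\end{thm}

\begin{proof}
We may assume $n\geq4$. Write $n=2a+b$ with $|a-b|\leq1$. Then $a^2+2ab=\gamma_n$ and $2/3\leq b/a\leq2$. Set
$$l=\lceil q/p\rceil,\qquad \theta=\frac{q}{lp},\qquad \lambda=\frac{2a}{a+\theta(a+2b)}.$$
Then $1/2<\theta\leq1$ and $1/3\leq\lambda<1$. Apply Lemma \ref{nested} with $s_1=p$ and $m_i=\lceil\lambda s_i\rceil$, so that $d=O(\log p)$ and $\sum s_i\leq3p$. With $s_{d+1}=0$, the number of crossings in the positive braid $\prod\rho_i^{j_i}$ is at most
$$\sum_i\Big(\frac qp(s_i-s_{i+1})+2\Big)(s_i+s_{i+1})=pq+O(p).$$

Fix $i$ and let $r=\lfloor j_i/(al)\rfloor$. Then $ar\leq m_i$ and $ar=\theta m_i+O(1)$. Write $\rho_i^{j_i}$ as $l$ copies of $\rho_i^{ar}$ and a remainder with $O(ls_i)$ crossings. In $\rho_i^{ar}$, a bundle of $ar$ strands makes a full twist, passes over $s_i-ar$ strands, and passes under $s_i-m_i$ strands. By the choice of $\lambda$, the number of these transverse strands is
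$$2s_i-m_i-ar=2br+O(1).$$

Divide the bundle into $r$ cables of $a$ strands. Up to a full twist in each cable, the full twist of the bundle is the cabling of $(\sigma_1\sigma_3\cdots\sigma_2\sigma_4\cdots)^r$, which consists of $2r$ rows of disjoint crossings. Group all but $O(1)$ of the transverse strands into cables of $b$ strands, each lying entirely over or entirely under the bundle. Slide the rows along the bundle so that, with $O(1)$ exceptions, each row has one transverse cable running through all of its crossings. All but $O(s_i)$ crossings of $\rho_i^{ar}$ now lie at triple points of cables of sizes $a,a,b$, and each triple point accounts for $\gamma_n$ of them.

At a triple point, pinch each of the three cables so that its strands all pass through the point, with heights monotone across the cable. This produces an $n$-crossing, and inserts in each cable a half twist whose sign we may choose. Alternate the signs along each cable. The half twists then cancel, except for at most one per cable, which we undo with $O(1)$ double crossings.

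We now have a projection with at most $pq/\gamma_n+O(p)$ $n$-crossings and $O(l\sum s_i+dp)=O(q+p\log p)$ double crossings. Since $n$ is even, each double crossing can be made into a single $n$-crossing by adding small loops \cite{Triple}.
\end{proof}

\section{Colorings and the Hopf invariant}

From here on, $p$ is large. A {\it diagram} is an ordinary double crossing diagram on the sphere, not necessarily connected. Let
$$P=\langle x,y\mid x^p=y^q=1\rangle,\qquad \mu=xy,\qquad \kappa=1-\frac1p-\frac1q.$$
We call the conjugates of $\mu$ {\it meridians}. The centralizer of a meridian is the infinite cyclic group it generates.

A {\it coloring} of an oriented diagram assigns a {\it label} $g(f)\in P$ to each face $f$, subject to two conditions. For each edge, the element $g(\text{left face})\,g(\text{right face})^{-1}$, called its {\it color}, is a meridian. And at each crossing, the two edges of the overstrand have the same color. It follows that passing under a strand of color $\eta$ at a crossing of sign $\epsilon$ changes a color $\xi$ to $\eta^\epsilon\xi\eta^{-\epsilon}$. So, up to the choice of one label, a coloring is a homomorphism from the link group to $P$ sending meridians to meridians.

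Follow a component $J$ once around, starting on an edge of color $\xi$. Suppose it passes under the colors $\eta_1,\dots,\eta_u$, with signs $\epsilon_1,\dots,\epsilon_u$. The product $\eta_u^{\epsilon_u}\cdots\eta_1^{\epsilon_1}$ commutes with $\xi$, so it equals $\xi^k$ for some $k$. Define
$$h(J)=\epsilon_1+\dots+\epsilon_u-k,\qquad H(D)=\sum_J h(J).$$
Equivalently, each component has exactly one longitude that is sent to $1\in P$, and $H(D)$ is the linking number of the link with the union of these longitudes. In particular, Reidemeister moves preserve $H$.

\begin{lemma}\label{torus}
Every diagram of $T_{p,q}$, suitably oriented, has a coloring with $|H|=pq$.
\end{lemma}

\begin{proof}
The link is the fiber over $1$ of the map $S^3\to\mathbb C\cup\{\infty\}$ given by $(z,w)\mapsto z^p/w^q$. Small loops about the circles $z=0$ and $w=0$ wind $p$ times about $0$ and $q$ times about $\infty$. So the map induces a homomorphism from the link group to $P$, where $x$, $y$ and $\mu$ are loops about $0$, $\infty$ and $1$. A nearby fiber consists of longitudes that are sent to the identity, and it links $T_{p,q}$ exactly $pq$ times.
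\end{proof}

\begin{lemma}\label{MW}
If $J$ is the understrand at $u$ crossings, then $\kappa|h(J)|\leq u$. If $u<p/2-1$, then $h(J)=0$.
\end{lemma}

\begin{proof}
Realize $P$ as the $(p,q,\infty)$ triangle group, with $\mu$ parabolic, acting on the circle at infinity $\mathbb R/\mathbb Z$. Its group of lifts to $\mathbb R$ is $\langle\tilde x,\tilde y\mid\tilde x^p=\tilde y^q\rangle$, where $\zeta=\tilde x^p$ is translation by $1$. Each meridian $\eta$ has a unique lift $\tilde\eta$ with a fixed point. This lift is conjugate to $\tilde x\tilde y\zeta^{-1}$, and it moves every point by less than $1$.

We have $\tilde\eta_u^{\epsilon_u}\cdots\tilde\eta_1^{\epsilon_1}=\tilde\xi^k\zeta^m$ for some integer $m$. Evaluating at a fixed point of $\tilde\xi$ gives $|m|\leq u$. The homomorphism $\tilde x\mapsto1/p$, $\tilde y\mapsto 1/q$ sends $\zeta$ to $1$ and each $\tilde\eta$ to $-\kappa$. Hence $m=-\kappa h(J)$, which proves the first statement.

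It also shows that $h(J)(1/p+1/q)$ is an integer. So if $h(J)\neq0$, then $|h(J)|\geq p/2$, and $u\geq\kappa p/2\geq p/2-1$.
\end{proof}

\begin{lemma}\label{replace}
Suppose two colored tangles have the same endpoints and the same labels along the boundary, and together have fewer than $p/2-1$ crossings. Then replacing one by the other in a diagram does not change $H$.
\end{lemma}

\begin{proof}
Write each meridian as $\xi=c_\xi\mu c_\xi^{-1}$. At a crossing of sign $\epsilon$, with overstrand colored $\eta$ and understrand colored $\xi$ and $\xi'=\eta\xi\eta^{-1}$, we have $c_{\xi'}^{-1}\eta c_\xi=\mu^k$ for some $k$. Give the crossing weight $\epsilon(1-k)$. The product defining $h(J)$ telescopes, so $H$ is the sum of the weights.

Reflecting a tangle in its boundary circle and reversing its orientation preserves its colors and negates its weights. So the change in $H$ is the value of $H$ on the closed diagram formed from one tangle and the reflection of the other. This is zero by Lemma \ref{MW}.
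\end{proof}

\section{Shortening a colored diagram}

The idea of this section is to regard each label as a path in a punctured plane, pull the path tight, and read it again with respect to a new set of punctures.

Let $\Gamma=P/\langle\langle\mu^2\rangle\rangle$ be the $(2,p,q)$ triangle group. It acts simply transitively on the tiles of a tiling of the hyperbolic plane by isosceles triangles with angles $2\pi/p,\pi/q,\pi/q$. Call the midpoints of their bases {\it mirrors}. Meridians act as half turns about mirrors, and a product of two half turns is never a half turn.

Make every tile a Euclidean equilateral triangle, and call the resulting space $X$. Its vertices have valence $p$ or $2q$, so $X$ is CAT(0); see \cite{BH}. In particular, geodesics are unique and vary continuously with their endpoints. For a vertex $z$, let $\angle_z(u,w)$ be the distance between the directions to $u$ and $w$, measured in the full circle of directions at $z$. That circle has length at least $\pi p/3$. The geodesic from $u$ to $w$ passes through $z$ if and only if $\angle_z(u,w)\geq\pi$.

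The quotient $\Sigma=X/\Gamma$ is a sphere. Let $\bar m$ be the image of the mirrors and $\bar c$ the image of the centers of the tiles. Keep the cone points of orders $p$ and $q$, but treat $\bar m$ as an ordinary point. Then both $\Sigma-\bar m$ and $\Sigma-\bar c$ have orbifold fundamental group $P$, with $\mu$ a loop about the puncture. So a path $\beta$ in $X$ that joins two mirrors and misses the centers determines an element $\langle\beta\rangle\in P$. This element is multiplicative, is $\Gamma$-invariant, and is unchanged by homotopies missing the centers.

Let $\tilde X$ be the universal cover of $X$ minus its vertices, with the vertices then put back. Its dual graph is a trivalent tree. A lifted mirror is the midpoint of an edge of this tree. To a vertex $z$ of $\tilde X$, we associate the end of the tree that circles $z$ counterclockwise. Any two mirrors or vertices of $\tilde X$ are then joined by a unique path in the tree, which we call their {\it normal path}. We draw it in each tile as the segment joining the midpoints of two sides, so it misses the centers. An infinite tail about $z$ stays in a disk about $z$ containing no centers. When we need an actual path, we cut off the tail and go straight to $z$.

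Given three distinct such points $A,B,C$, either one lies on the normal path between the other two, or the three normal paths agree in pairs outside a single tile, in which they surround the center. In the second case, we say the paths from $A$ to $B$ and from $A$ to $C$ {\it fork} at this tile.

Call $R$ {\it admissible} if $R=2^i\pi$ for an integer $i$ and $8\pi\leq R\leq p/5$. Fix such an $R$. For mirrors $u$ and $w$, a vertex $z$ is a {\it stop} of $(u,w)$ if $\angle_z(u,w)>R$. The stops cut the geodesic from $u$ to $w$ into arcs. Push each arc off every vertex in its interior, into the smaller of the two angles there. Then lift it to $\tilde X$, replace it by the normal path with the same endpoints, and project back. Let $[u,w]$ be the concatenation of the results. This construction commutes with $\Gamma$ and with reversal.

Call a vertex {\it bad} for a triple of mirrors if it is a stop of exactly one of the three pairs. A set of mirrors is {\it good} if none of its triples has a bad vertex.

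\begin{lemma}\label{rare}
Given a triple of mirrors, at most three vertices are bad for some admissible $R$, and each is bad for only one such $R$.
\end{lemma}

\begin{proof}
Suppose $\angle_z(u,w)>R$, while $\angle_z(u,v)$ and $\angle_z(v,w)$ are at most $R$. The largest of the three angles lies in $(R,2R]$, so $z$ determines $R$. One of the other two, say $\angle_z(u,v)$, exceeds $\pi$. So the geodesics from $u$ to $v$ and from $u$ to $w$ both pass through $z$, and they leave it in different directions. Hence $z$ is their last common point. There is one such point for each member of the triple.
\end{proof}

\begin{lemma}\label{lift}
Let $F$ be a set of at most five mirrors. The points of $F$ and the stops of all its pairs can be lifted to $\tilde X$ in such a way that, for all $u,w\in F$, the path $[u,w]$ is the projection of the normal paths joining the consecutive lifted points.
\end{lemma}

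\begin{proof}
At each vertex $z$, the directions to the points of $F$ leave a gap of length greater than $R$. Choose one such gap. Fix $u_0\in F$, and let $U$ be the union of all geodesics from $u_0$ to points on the geodesics between members of $F$. It is compact and contractible.

The direction from $z$ to a point of a geodesic is within $\pi$ of the direction to one of its endpoints. So the directions from $z$ to points of $U$ are within $2\pi$ of directions to points of $F$, and they miss the middle third of the gap. Push $U$ off each vertex, within the sector complementary to that middle third. The resulting map lifts to the universal cover, and undoing the push gives a lift $U\to\tilde X$. At each vertex, this lift agrees with a lift of the sector. The sector contains every angle of size at most $R$ between directions to points of $F$, so it contains the angles into which the arcs were pushed.
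\end{proof}

Now consider the loop $[u,v][v,w][w,u]$ for three distinct mirrors. If $z$ is a stop of both $(u,v)$ and $(u,w)$, then $[u,v]$ and $[u,w]$ agree as far as $z$. Call their common part, up to the last such stop, the {\it leg} at $u$; it is just $u$ if there is no such stop. If some vertex is a stop of all three pairs, the three legs make up the whole loop. Otherwise, deleting the legs leaves a {\it central polygon} of normal paths, whose corners are the ends of the legs and the bad vertices. It has at most six corners by Lemma \ref{rare}, and three if the triple is good.

By Lemma \ref{lift}, the central polygon lifts to $\tilde X$. Up to deck transformations, this lift does not depend on $F\supset\{u,v,w\}$ or on the gaps. Indeed, at a corner that is a vertex, the two sides leave in directions that are connected by one or two angles of size at most $R$ among the directions to $u,v,w$.

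\begin{lemma}\label{fork}
Suppose a half turn about a mirror exchanges $v$ and $w$, and $\{u,v,w\}$ is good. Then either $\langle[u,v]\rangle=\langle[u,w]\rangle$, or the paths $[u,v]$ and $[u,w]$ agree until they fork at a tile. In the second case, $\langle[u,v]\rangle\langle[u,w]\rangle^{-1}=\eta^{\pm1}$, where the meridian $\eta$ depends only on their common part and the sign depends only on which of them turns left.
\end{lemma}

\begin{proof}
The half turn reverses the geodesic from $v$ to $w$ together with its stops. It lifts to an involution of $\tilde X$ that inverts an edge of the tree and exchanges the ends of the middle arc. So $[v,w]$ passes through the mirror, and its two halves are exchanged by the half turn. Hence $\langle[v,w]\rangle=1$.

Therefore $\langle[u,v]\rangle\langle[u,w]\rangle^{-1}$ is the element determined by $[u,v][v,w][w,u]$. This loop is trivial unless it has a central triangle that surrounds a center. In that case, it runs along the common part, circles the center, and returns.
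\end{proof}

Fix a mirror $o$. In a colored diagram, a face $f$ determines the mirror $s_f=g(f)o$, and an edge $e$ determines the mirror $m_e$ fixed by its color. The half turn about $m_e$ exchanges the mirrors of the two faces beside $e$. Call $e$ {\it good} if $o$, $m_e$ and those two mirrors form a good set. Call a crossing {\it good} if $o$ and the mirrors of its four edges and four faces form a good set. By Lemma \ref{rare}, each edge or crossing is good for all but at most $3\binom93$ admissible values of $R$.

\begin{thm}\label{flow}
There is an absolute constant $C$ such that the following holds for all large $p$ and all admissible $R$. For every colored diagram $D$, there is a colored diagram $D'$ with $H(D')=H(D)$, obtained by replacing each edge of $D$ by parallel strands and each crossing by a tangle with at most $C$ crossings. Moreover:
\begin{enumerate}
\item A good edge is replaced by at most one strand.
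\item A good crossing is either retained, possibly switched, or replaced by at most two disjoint arcs.
\item If all corners of a polygonal face are good and retained, then in $D'$ some side of that face is the overstrand at both of its ends.
\end{enumerate}
\end{thm}

\begin{proof}
Let $L$ be the link, and let $Y\to S^3$ be the $\Gamma$-cover branched over $L$ determined by the coloring. It may be disconnected. The group $\Gamma$ acts freely on $Y$, except that each component over $L$ is fixed pointwise by a half turn. An equivariant map $Y\to X$ descends to a map $S^3\to\Sigma$. Any two equivariant maps are equivariantly homotopic along geodesics, so all the resulting maps to the sphere $\Sigma$ have the same Hopf invariant.

This Hopf invariant is $H(D)$. To see it, realize the homomorphism to $P$ by an orbifold map from the exterior of $L$ to $\Sigma-\bar m$, which is possible because that orbifold has contractible universal cover. On the boundary tori, we may take the map to collapse the longitudes that are sent to $1$. It then extends over $L$, with $L$ the preimage of $\bar m$ and those longitudes the preimage of a nearby point.

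We now construct a second equivariant map, and obtain $D'$ from the preimage of $\bar c$. View $S^3$ as the suspension of the projection sphere. Divide that sphere into squares about the crossings, bands along the edges, and the remaining parts of the faces. Our map will be the same on all vertical arcs over a face, and on all vertical cross sections of a band. Such a cross section is a bigon meeting $L$ in one point. Divide it into two triangles by joining this point to the poles. Over each square, extend this to a fixed triangulation in which $L$ is a subcomplex.

Lift these triangulations to $Y$ and map their vertices equivariantly to mirrors. Do this so that a lift of the vertical arc over $f$, starting from a fixed lift of the north pole, has its ends sent to $o$ and $s_f$. A vertex over $L$ must go to the mirror fixed by its stabilizer, and the other choices are arbitrary. Map each edge to the path $[u,w]$ between the images of its ends. Map each triangle by cancelling the legs, dividing the lifted central polygon into triangles from one corner, and filling each of these in the evident way, covering at most one center. If two of the three mirrors coincide, the whole boundary cancels.

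We claim the map extends over each tetrahedron so that the preimage of the centers is a tangle from a finite list that does not depend on $p,q,R$ or $D$. Apply Lemma \ref{lift} to the four mirrors. Let $W$ consist of the lifts of these mirrors and of the ends of legs and bad vertices of the four faces. The size of $W$ is bounded. Cut each of the six paths at those of its stops that lie in $W$. Each part is either a normal path between two points of $W$, or contains further stops, in which case we call it a block. In each face where a block occurs, it lies in a leg and cancels against an identical block.

Form a complex $M$ as follows. Take the subtree of the dual tree spanned by $W$, with its tails cut off. Replace each branch point by a solid triangle with a marked center. Then attach one interval for each distinct block. There is a natural map $M\to X$ under which only the marked points go to centers. The map on the boundary of the tetrahedron factors through $M$, up to changes in how tails were cut off. Those changes do not matter, since the complement of the centers is aspherical. There are only finitely many combinatorial possibilities for $M$ together with this boundary map. Since $M$ is homotopy equivalent to a graph, the map extends over the tetrahedron. Fix one extension transverse to the marked points for each possibility. This proves the claim.

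Making these choices once in each $\Gamma$-orbit, we obtain a map $S^3\to\Sigma$. Let $L'$ be the preimage of $\bar c$. It consists of parallel strands over the bands and tangles from a finite list over the squares, so it has a diagram $D'$ of the stated form. Applying $\langle\,\cdot\,\rangle$ to the images of vertical arcs colors $D'$, and the face $f$ receives the label
$$g'(f)=\langle[o,s_f]\rangle.$$
The preimage of a point near $\bar c$ consists of longitudes that are sent to $1$. So $H(D')$ is the Hopf invariant, which is $H(D)$.

It remains to arrange (1)--(3). Let $e$ be a good edge between faces $f_1$ and $f_2$. Each of the two triangles of its bigon meets $L'$ at most once. By Lemma \ref{fork}, $g'(f_1)g'(f_2)^{-1}$ is trivial, a meridian, or the inverse of a meridian. If there are two strands, its image in $\Gamma$ is a product of two half turns, so it must be trivial. In that case, delete both strands and cap off their ends. This does not affect the weight of any crossing, and it gives (1). Now a good edge survives exactly when the paths of its two faces fork.

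Consider a good crossing, with faces $f_1,\dots,f_4$ in cyclic order. By Lemma \ref{replace}, we may replace its tangle by any colored tangle with at most one crossing and the same boundary labels. The number of surviving edges is not $1$ or $3$, since a product of one or three half turns is nontrivial. If it is $0$ or $2$, we use the empty tangle or a single arc.

Suppose all four edges survive. Among their four forks, choose one that is not preceded by another. Then all four paths $[o,s_{f_i}]$ reach this tile by the same route, and each turns left or right there. If one of them, say that of $f_2$, turns differently from both of its neighbors, then $g'(f_1)=g'(f_3)$ by Lemma \ref{fork}. We then use the smoothing that joins $f_1$ to $f_3$. Otherwise, two adjacent paths turn left and the other two turn right. The two edges separating these pairs are opposite, and by Lemma \ref{fork} they have the same color and compatible orientations. We then use the crossing with these edges as its overstrand. This gives (2).

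In this last case, the forks of the other two edges come strictly later. So at every retained good corner of a face $f$, the side that is the overstrand forks from $[o,s_f]$ before the side that is the understrand. The side of $f$ that forks first satisfies (3).
\end{proof}

\section{Lower bound on multi-crossing number}

We need three known facts. Call a finite collection of closed curves in general position on a compact orientable surface {\it tight} if no homotopy lowers its number of crossings.

First, any such collection can be made tight by removing empty monogons, removing empty bigons, flipping empty triangles, and deleting circles that bound empty disks. This is due to Hass and Scott \cite{HS} and de Graaf and Schrijver \cite{GS}; see also \cite{CM}. We call these operations {\it tightening moves}.

Second, suppose a curve $J$ in a tight collection is primitive, and no other curve is homotopic to a nonzero power of it. Then the crossings on $J$ correspond to the pairs of lifts to the universal cover that have linked ends and include a lift of $J$, taken up to deck transformations; see \cite{FHS}.

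Third, for every $n$ and $\delta>0$ there is an $N$ with the following property \cite{LT}. From any planar graph with $V$ vertices and valences at most $2n$, one can delete at most $\delta V$ edges so that every remaining component has at most $N$ vertices.

\begin{thm}\label{lower}
For all $n\geq2$, $k\geq1$ and $\varepsilon>0$, there is a $p_0$ such that the following holds when $p_0\leq p\leq q$. Suppose the crossings of a colored diagram $D$ lie in $V$ disjoint disks, each of which meets $D$ in at most $n$ arcs with at most $k$ crossings. Then $|H(D)|\leq(\gamma_n+\varepsilon)V$.
\end{thm}

\begin{proof}
By Lemma \ref{MW}, we may assume $V\geq3$ and discard components that miss the disks. Regard the disks as vertices, and enlarge them to absorb all loops that bound a region containing no vertex. Gather the other edges into bands, one for each parallel class. By Euler's formula there are at most $3V$ bands. Let $w_e$ be the number of strands in the band $e$. The sum of $w_e$ over the ends of bands at any disk is at most $2n$.

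Fix a small $\delta>0$. Cut across at most $\delta V$ bands so that the union of disks and bands falls into {\it pieces} with at most $N$ disks each. The diagram meets a piece in arcs and closed curves. For each arc, attach an abstract handle to the piece at its ends, preserving orientability, and close up the arc through the handle. Call the piece {\it tight} if the resulting closed curves are tight. Each handle contains a single strand, with boundary on both sides of it. So every tightening move takes place at a face of the diagram inside the piece, and the handles continue to contain one strand each.

We modify the diagram in rounds. In each round, we choose an admissible $R$ and apply Theorem \ref{flow}. A piece that meets an edge or crossing that is not good is called {\it spoiled}, and remains so from then on. Consider an unspoiled piece that is not tight, and whose projection was left unchanged by this application. In it, we make the first move of a shortest sequence of tightening moves. By Theorem \ref{flow}(3), this is a legitimate Reidemeister move or the deletion of a trivial circle. So $H$ never changes.

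Up to homeomorphism, only finitely many projections can occur in an unspoiled piece, their number depending on $n$, $k$ and $N$. To each, assign the triple consisting of its number of crossings, its number of curves, and the number of moves needed to tighten it. Every change lowers this triple lexicographically. So there is a $\tau_0=\tau_0(n,k,N)$ such that a piece is unspoiled but not tight at the start of at most $\tau_0$ rounds. Perform $\tau=\lceil\tau_0/\delta\rceil$ rounds. At the start of one of them, the pieces that are unspoiled but not tight contain at most $\delta V$ disks. Let $D^*$ be the diagram at that moment.

An unspoiled piece meets a bounded number of edges and crossings, so in each round only a bounded number of values of $R$ would spoil it. The number of admissible values grows like $\log p$. By averaging, we can choose $R$ in each round so that the spoiled pieces contain $O(V/\log p)$ disks altogether, where the constant depends only on $n$, $k$ and $\delta$. A spoiled piece has at most $kC^\tau$ crossings per disk. So for large $p$, the pieces of $D^*$ that are spoiled or not tight contain at most $2k\delta V$ crossings.

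We now count the crossings in an unspoiled tight piece. For each uncut band $e$, some arc homotopic rel endpoints to a cross section of $e$ meets the diagram at most $w_e$ times. This was true at the start, and it is clearly preserved by erasing edges and smoothing crossings. It is also preserved by tightening moves. Indeed, after a move, two boundary points of the small disk in which it occurred can be joined by a path crossing only those strands whose endpoints separate them, once each.

The piece with its handles is a thickened graph. Represent each noncontractible curve by a closed walk in this graph without backtracking. Suppose these walks traverse the edge $e$ a total of $w'_e$ times, and pass through the vertex $v$ a total of $n_v$ times. Then $w'_e=1$ for a handle, and $w'_e\leq w_e$ for a band by the last paragraph. Hence $n_v\leq n$, and $\sum_v n_v=\sum_e w'_e$.

Form an auxiliary graph with a node for each pair of passages through a common vertex. For each pair of traversals of a common edge, join the two corresponding nodes. Since there is no backtracking, every node has valence at most two. So the components are paths and cycles, and the number of paths is
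\begin{equation}\label{runs}
\sum_v\binom{n_v}{2}-\sum_e\binom{w'_e}{2}.
\end{equation}
A curve through a handle passes through it once, and no other curve does, so our second fact applies to it. Two lifts with linked ends meet in a nonempty finite path in the universal cover of the graph, and this determines a path in the auxiliary graph. Inequivalent pairs determine different paths. So \eqref{runs} bounds the number of crossings in the piece that lie on an arc.

Let $t=\lfloor n/3\rfloor$. For every integer $w$ we have $\binom w2\geq tw-\binom{t+1}2$. The convex function $\binom m2-tm$ vanishes at $m=0$ and is nonnegative at $m=n$, so on $[0,n]$ it is largest at $n$. Thus \eqref{runs} is at most
$$\sum_v\Big(\binom n2-tn\Big)+\sum_e\binom{t+1}2.$$
The pieces in question have at most $V$ disks, $3V$ bands and $2n\delta V$ handles in all. Checking the three residues of $n$ modulo $3$ gives
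$$\binom n2-tn+3\binom{t+1}2=\gamma_n.$$
So at most $(\gamma_n+n^3\delta)V$ crossings lie on arcs of unspoiled tight pieces.

Every other crossing in such a piece has its understrand on a component contained in the piece. That component has at most $kN$ crossings, so it has $h=0$ when $p$ is large, by Lemma \ref{MW}. Applying the same lemma to the remaining components, we obtain
$$\kappa|H(D)|=\kappa|H(D^*)|\leq(\gamma_n+n^3\delta+2k\delta)V.$$
Taking $\delta$ small and then $p$ large completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Resolve each crossing of a minimal $n$-crossing projection of $T_{p,q}$ into $\binom n2$ double crossings, and color the result as in Lemma \ref{torus}. Theorem \ref{lower} gives $pq\leq(\gamma_n+o(1))\,c_n(T_{p,q})$. Theorem \ref{upper} gives the matching upper bound.
\end{proof}

In \cite{Quad}, Adams raised the question of whether $c_n(K)\geq c_{n+1}(K)$ always holds. It fails for every sufficiently large torus knot.

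\begin{corollary}
Let $n\geq4$ be even. For coprime $p\leq q$ with $p\to\infty$,
$$\frac{c_{n+1}(T_{p,q})}{c_n(T_{p,q})}\geq\frac{4\gamma_n}{n^2}-o(1)\geq\frac54-o(1).$$
\end{corollary}

\begin{proof}
By \cite{Guha}, $c_{2j+1}(K)\geq 2g(K)/j^2$ for every knot $K$. Take $j=n/2$ and $2g(T_{p,q})=(p-1)(q-1)$, and compare with Theorem \ref{main}.
\end{proof}

Theorem \ref{lower} also says something about traditional projections.

\begin{corollary}
Fix $A>0$. As $p\to\infty$, every diagram of $T_{p,q}$ with at most $Apq$ crossings has at least $(1-o(1))pq$ twist regions.
\end{corollary}

\begin{proof}
Suppose there are $t$ twist regions. For any $k$, they can be cut into at most $t+Apq/k$ two-string tangles with at most $k$ crossings each. Since $\gamma_2=1$, Theorem \ref{lower} gives $t+Apq/k\geq(1-o(1))pq$. Now let $k$ grow.
\end{proof}

\end{document}
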